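\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coll}[thm]{Corollary}
\newtheorem{assumpt}[thm]{Assumption}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof of the claim.}\space}
  {\hfill$\blacksquare$\par\medskip}

\title[A short construction of a club of former regulars]
{A short construction of a closed unbounded set of former regulars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

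\begin{abstract}
Gitik and Jirattikansakul showed, from the optimal assumption, that a club of
ground model regulars can be added to an inaccessible cardinal while all regular
cardinals off the club stay regular.
A short, self-contained proof is given, based on a recursively defined system of
complete Boolean algebras.
It needs no Prikry lemma, no coherent sequence and no GCH.
\end{abstract}

\maketitle

\section{Introduction}

Radin forcing \cite{Radin} adds a club of ground model regular cardinals to
$\kappa$, and Mitchell \cite{Mitchell} showed that $o(\kappa)=\kappa^+$ is enough
to keep $\kappa$ inaccessible.
Gitik \cite{Gitik} reduced the hypothesis to the optimal one.
He iterates Prikry and Magidor type forcings below $\kappa$, and then shoots a
club through the old regulars.
Since the iteration comes before the choice of the club, it also singularizes
cardinals which the club misses.
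Gitik and Jirattikansakul removed this side effect.

\begin{thm}[{\cite[Theorem 1.1]{GJ}}]
\label{mainthm}
Suppose that $\kappa$ is strongly inaccessible, $X\subseteq\kappa$ and
$o:X\to\kappa$, where
\begin{enumerate}
\item $o(\alpha)<\alpha$ for all $\alpha\in X$;
\item every $\alpha\in X$ carries a Mitchell increasing sequence
$\langle U(\alpha,\beta)\mid\beta<o(\alpha)\rangle$ of normal measures;
\item the set $\{\alpha\in X\mid o(\alpha)\geq\nu\}$ is stationary for every
$\nu<\kappa$.
\end{enumerate}
Then some forcing of size $\kappa$ preserves all cardinals, keeps $\kappa$
strongly inaccessible, and adds a club $C\subseteq\kappa$ of $V$-regular
cardinals such that every $V$-regular cardinal in $\kappa\setminus\lim(C)$ is
regular in the extension.
\end{thm}

The forcing of \cite{GJ} is a union of Magidor--Radin type forcings, whose
conditions carry names for conditions in quotients of the earlier forcings.
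The Prikry property, closure and factorization are proved for all these forcings
and quotients by a simultaneous induction.
The details are given under GCH and for a coherent sequence, with a remark that
they can be adapted to the hypothesis above.
The same scheme is developed for extenders in \cite{GJ2}.
A homogeneous variant of the method of \cite{Gitik} appears in \cite{JKP}.

In this paper we prove Theorem \ref{mainthm} directly from its hypothesis.
Our forcing is defined without mentioning measures.
At an inaccessible $\gamma$ we take the product of all the Boolean algebras
admitted below $\gamma$, and admit \emph{every} subalgebra of it which has three
closure properties.
Evaluation at a coordinate is then a $\gamma$-complete homomorphism, and this does
the work of the Prikry property.
The measures are used once, to find an algebra which meets $\delta$ given dense
sets.
It is the algebra of common fixed points of $\delta$ endomorphisms, one for each
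measure.

Several ideas are taken from earlier work.
From \cite{GJ} come the plan of forcing with a union of forcings of size less than
$\kappa$, the aim of capturing each short sequence in one of them, and the device
of treating the $i$-th dense set right after the points of order $i$.
The use of a Mitchell increasing sequence goes back to Magidor \cite{Magidor}, and
our recursion \eqref{recursion} is modelled on Radin's definition of a measure
sequence \cite{Radin}.
It is well known that the Prikry property can be expressed by an ultrafilter on
the Boolean completion; see \cite{FH} for such ultrafilters in the case of Prikry
and Magidor forcing.
Proposition \ref{fixedpoints} is a variant of Tarski's fixed point theorem
\cite{Tarski}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{basicfacts} fixes the notation and proves two elementary facts.
\item Section \ref{nodes} defines the algebras, which we call nodes, and the
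forcing $\bP_\kappa$.
\item Section \ref{prikry} gives the substitute for the Prikry property.
\item Section \ref{cardinals} treats the generic club and cofinalities in the
extensions by nodes.
\item Section \ref{mainforcing} brings in the measures and proves Theorem
\ref{mainthm}.
\item Section \ref{optimal} recalls why the assumption is optimal.
\end{itemize}

Only the basic theory of forcing and of ultrapowers, as in \cite{Jech}, is
presupposed.
No result about Prikry, Magidor or Radin forcing is used.

\section{Basic facts}
\label{basicfacts}

A sequence $\langle U_i\mid i<\delta\rangle$ of normal measures on $\gamma$ is
\emph{Mitchell increasing} if $U_k\in\Ult(V,U_i)$ whenever $k<i<\delta$.
Initial segments of such a sequence are Mitchell increasing, so the hypothesis of
Theorem \ref{mainthm} gives the following, which we assume throughout.

\begin{assumpt}
\label{assumption}
$\kappa$ is inaccessible, and for every $\delta<\kappa$, stationarily many
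$\gamma<\kappa$ carry a Mitchell increasing sequence of normal measures of length
$\delta$.
\end{assumpt}

Before Section \ref{mainforcing} we only use that $\kappa$ is an inaccessible
limit of inaccessibles.

\medskip
\textbf{Notations and conventions}:
Inaccessible means strongly inaccessible, and $q\leq p$ means that $q$ is the
stronger condition.
By $\lim(C)$ we denote the set of $\lambda>0$ with $\sup(C\cap\lambda)=\lambda$.
A homomorphism of Boolean algebras is \emph{$\gamma$-complete} if it preserves
joins, and hence meets, of fewer than $\gamma$ elements.
A subalgebra of a complete Boolean algebra $A$ is a \emph{$\gamma$-complete
subalgebra} if it is closed under joins of fewer than $\gamma$ elements, as
computed in $A$.
Such a subalgebra may be a complete Boolean algebra in its own right, although its
longer joins differ from those of $A$.

Recall that a generic ultrafilter $H$ on a complete Boolean algebra contains the
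meet of each of its subsets which lies in $V$.
Every subset of an ordinal $\lambda$ in $V[H]$ has the form
$\{\xi<\lambda\mid b_\xi\in H\}$ with $\langle b_\xi\mid\xi<\lambda\rangle\in V$.

\begin{prop}
\label{ultrapowers}
Let $\langle U_i\mid i<\delta\rangle$ be a Mitchell increasing sequence of normal
measures on $\gamma>\delta$, with ultrapower maps $j_i:V\to M_i$.
Then $\langle j_k\restriction V_{\gamma+1}\mid k<i\rangle\in M_i$ for every
$i<\delta$.
\end{prop}

\begin{proof}
The model $M_i$ contains $V_{\gamma+1}$ and is closed under $\gamma$-sequences.
So it contains $\langle U_k\mid k<i\rangle$ and every function from $\gamma$ to
$V_{\gamma+1}$.
Hence it computes correctly the ultrapowers of the transitive set $V_{\gamma+1}$
by these measures, together with the ultrapower maps.
\end{proof}

\begin{prop}
\label{fixedpoints}
Let $A$ be a complete Boolean algebra, $\gamma$ an uncountable cardinal and
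$i<\gamma$.
Let $K_k:A\to A$, for $k<i$, be $\gamma$-complete homomorphisms, and put
\[
x_l=\{b\in A\mid K_k(b)=b\text{ for all }k<l\}\qquad(l\leq i).
\]
Suppose that $\rge(K_k)\subseteq x_k$ for all $k<i$.
Then $x_i$ is a $\gamma$-complete subalgebra of $A$, and $x_i$ is a complete
Boolean algebra.
\end{prop}

\begin{proof}
The $x_l$ form a decreasing sequence of $\gamma$-complete subalgebras, because the
$K_k$ are $\gamma$-complete homomorphisms.
Since $x_0=A$, we may assume that $i>0$.
Let $Y\subseteq x_i$, and let $t$ be the join of $Y$ in $A$.
We have to find a least element of $x_i$ above $t$.
All joins below are taken in $A$.

Fix $k<i$.
For $b\in Y$ we have $b=K_k(b)\leq K_k(t)$.
Therefore $t\leq K_k(t)\leq K_k^2(t)\leq\cdots$.
The element $t_k=\bigvee_{1\leq n<\omega}K_k^n(t)$ lies in $x_k$ and is fixed by
$K_k$, so it lies in $x_{k+1}$.
If $t\leq b\in x_{k+1}$, then $K_k^n(t)\leq b$ for all $n$.
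Thus $t_k$ is the least element of $x_{k+1}$ above $t$.

It follows that $t_k\leq t_l$ for $k\leq l<i$.
Put $t^*=\bigvee_{k<i}t_k$.
For each $k<i$ we have $t^*=\bigvee_{k\leq l<i}t_l\in x_{k+1}$, so $t^*\in x_i$.
An element of $x_i$ above $t$ is above every $t_k$, and hence above $t^*$.
\end{proof}

\section{The nodes and the conditions}
\label{nodes}

We define certain complete Boolean algebras, called \emph{nodes}.
Each node $y$ is tagged with a \emph{height} $\hgt(y)$, which is $0$ or an
inaccessible cardinal.
A \emph{condition} is a pair $p=(y,a)$, where $y$ is a node and $0\neq a\in y$; we
let $\hgt(p)=\hgt(y)$.
We write $N_\gamma$ for the set of nodes of height less than $\gamma$, and
$\bP_\gamma$ for the set of conditions of height less than $\gamma$.
Let
\[
\bA_\gamma=\prod_{y\in N_\gamma}y ,
\]
a complete Boolean algebra under the coordinatewise operations.

For a node $y$ and $a\in y$, we define a function $[y,a]$ on nodes by recursion on
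height:
\begin{equation}
\label{bracket}
[y,a](z)=
\begin{cases}
a&\text{if }z=y,\\
0&\text{if }z\neq y\text{ and }\hgt(z)\leq\hgt(y),\\
[y,a]\restriction N_{\hgt(z)}&\text{if }\hgt(z)>\hgt(y).
\end{cases}
\end{equation}
For $p=(y,a)$ we also write $[p]$ for $[y,a]$, and $[p]_\gamma$ for
$[p]\restriction N_\gamma$.
Note that $\bP_\gamma$, $\bA_\gamma$ and $[p]_\gamma$, for $p\in\bP_\gamma$, depend
only on the nodes of height less than $\gamma$.

\begin{defn}{\textbf{(The nodes)}}
\label{nodedef}
The only node of height $0$ is the algebra $\{0,1\}$.
For $\gamma$ inaccessible, a \emph{node of height $\gamma$} is any subalgebra $x$
of $\bA_\gamma$ such that
\begin{itemize}
\item[(N1)] $[p]_\gamma\in x$ for every $p\in\bP_\gamma$;
\item[(N2)] $x$ is a $\gamma$-complete subalgebra of $\bA_\gamma$;
\item[(N3)] $x$ is a complete Boolean algebra.
\end{itemize}
\end{defn}

The function $[y,0]$ is zero everywhere.
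By (N1), $[p](z)\in z$ for all $p$ and $z$.
Hence $[p]_\gamma\in\bA_\gamma$, and $\bA_\gamma$ itself is a node of height
$\gamma$.

\begin{prop}
\label{size}
Let $\gamma$ be inaccessible.
Then $N_\beta\in V_\gamma$ for all $\beta<\gamma$, and so
$\bP_\gamma\subseteq V_\gamma$ and $\bA_\gamma\subseteq V_{\gamma+1}$.
Every node of height $\gamma$ has size at most $2^\gamma$ and is $\gamma^+$-c.c.
\end{prop}

\begin{proof}
By induction, a node of height $\beta<\gamma$ belongs to $V_{\beta+\omega}$.
This gives everything except the chain condition.
The functions with exactly one nonzero value form a dense subset of $\bA_\gamma$
of size at most $\gamma$.
So $\bA_\gamma$ is $\gamma^+$-c.c., and so are its subalgebras.
\end{proof}

\begin{defn}{\textbf{(The extension relation)}}
From now on $[p]$ stands for $[p]_\kappa\in\bA_\kappa$.
For $p,q\in\bP_\kappa$, let $q\leq p$ if and only if $[q]\leq[p]$.
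\end{defn}

\begin{lemma}
\label{order}
Let $x,y\in N_\kappa$, $b\in x$ and $p\in\bP_\kappa$.
\begin{enumerate}
\item If $\hgt(p)\leq\hgt(x)$, then $[x,b]\wedge[p]=[x,\,b\wedge[p](x)]$.
\item If $b\neq0$, then $(x,b)\leq p$ if and only if $b\leq[p](x)$.
\item $[y,\bigvee Y]=\bigvee_{a\in Y}[y,a]$ for every $Y\subseteq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{bracket}, the two sides agree at nodes of height at most $\hgt(x)$.
At a higher node $z$, the value of each side is its own restriction to
$N_{\hgt(z)}$.
So they agree everywhere, by induction on height.

(2) If $[x,b]\leq[p]$, evaluate at $x$.
Conversely, if $0\neq b\leq[p](x)$, then $\hgt(p)\leq\hgt(x)$, and (1) gives
$[x,b]\wedge[p]=[x,b]$.

(3) The two sides agree at nodes of height at most $\hgt(y)$.
Let $z$ have height $\gamma>\hgt(y)$.
By induction, $[y,\bigvee Y]_\gamma$ is the join of
$\{[y,a]_\gamma\mid a\in Y\}$ in $\bA_\gamma$.
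It belongs to $z$, so it is also the join of this set in $z$.
Thus the two sides agree at $z$.
\end{proof}

In particular, for inaccessible $\gamma<\kappa$,
\begin{equation}
\label{lift}
(x,[p]_\gamma)\leq p\qquad\text{whenever }p\in\bP_\gamma\text{ and }\hgt(x)=\gamma.
\end{equation}

For the rest of the paper, $G$ is $\bP_\kappa$-generic over $V$.
We say that a node $x$ \emph{occurs} if $(x,1)\in G$, and we put
\[
G_x=\{b\mid(x,b)\in G\},\qquad C=\{\hgt(x)\mid x\text{ occurs}\}\setminus\{0\}.
\]

\begin{prop}
\label{generic}
Suppose that $x$ occurs.
Then $G_x$ is a $V$-generic ultrafilter on $x$, and no other node of the same
height occurs.
If $\hgt(p)\leq\hgt(x)$, then $p\in G$ if and only if $[p](x)\in G_x$.
\end{prop}

\begin{proof}
Let $b\in G_x$, and let $p\in G$ have height at most $\hgt(x)$.
By Lemma \ref{order}(1), a common extension $q\in G$ of $(x,b)$ and $p$ satisfies
$0\neq[q]\leq[x,b\wedge[p](x)]$.
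So $b\wedge[p](x)$ is nonzero and belongs to $G_x$.
Taking $p$ of the same height as $x$, we see that $G_x$ is a filter and that no
other node of this height occurs.
Taking $b=1$, we get one direction of the last assertion.
The other direction holds by Lemma \ref{order}(2).

For genericity, let $Y\in V$ be a maximal antichain of $x$, and let
$(z,c)\leq(x,1)$.
By Lemma \ref{order}(2) and (3), $c\wedge[x,a](z)\neq0$ for some $a\in Y$.
Then $(z,c\wedge[x,a](z))$ extends both $(z,c)$ and $(x,a)$.
By density, $G_x$ meets $Y$.
\end{proof}

\section{A substitute for the Prikry property}
\label{prikry}

Let $x$ be a node of height $\gamma>0$ and let $y\in N_\gamma$.
By (N2), the evaluation $b\mapsto b(y)$ is a $\gamma$-complete homomorphism from
$x$ to $y$.
A reader who has Magidor forcing in mind may think of $b(y)$ as the join of the
lower parts ending in $y$ which force $b$ when followed by a suitable measure-one
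set at $\gamma$.

\begin{lemma}
\label{descent}
If $(x,b)\leq(y,a)$, then there is a $\hgt(y)$-complete homomorphism $h:x\to y$
such that $0\neq h(b)\leq a$, and $h([p](x))=[p](y)$ whenever
$\hgt(p)\leq\hgt(y)$.
\end{lemma}

\begin{proof}
We use induction on $\gamma=\hgt(x)$.
If $x=y$, take the identity.
Otherwise $\gamma>\hgt(y)$ and $b\leq[y,a]_\gamma$, by Lemma \ref{order}(2) and
\eqref{bracket}.
Pick $z\in N_\gamma$ with $b(z)\neq0$.
Then $b(z)\leq[y,a](z)$, that is, $(z,b(z))\leq(y,a)$.
Let $h':z\to y$ be given by the induction hypothesis, and put $h(c)=h'(c(z))$.
This map is as required, since evaluation at $z$ is $\gamma$-complete and sends
$[p](x)=[p]_\gamma$ to $[p](z)$.
\end{proof}

\begin{lemma}
\label{diagonal}
Suppose that $x$ occurs and has height $\gamma>0$.
Let $\langle e_y\mid y\in N_\gamma\rangle\in V$ be a family of elements of $x$
with $e_y(y)=1$ for all $y$.
Then some $y\in N_\gamma$ occurs and has $e_y\in G_x$.
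\end{lemma}

\begin{proof}
Every nonzero $b\in x$ has a nonzero coordinate $b(y)$, and is then compatible
with $e_y\wedge[y,1]_\gamma$.
So $G_x$ contains $e_y\wedge[y,1]_\gamma$ for some $y$.
This $y$ occurs by Proposition \ref{generic}.
\end{proof}

\begin{prop}
\label{subsets}
Suppose that $x$ occurs, $\lambda<\kappa$, and $E\subseteq\lambda$ belongs to
$V[G_x]$.
Then $E\in V[G_y]$ for some occurring node $y$ of height at most $\lambda$.
\end{prop}

\begin{proof}
It is enough to show that if $\gamma=\hgt(x)>\lambda$, then $x$ can be replaced by
an occurring node of smaller height.
Write $E=\{\xi<\lambda\mid b_\xi\in G_x\}$, where
$\langle b_\xi\mid\xi<\lambda\rangle\in V$.
For $y\in N_\gamma$ let
\[
e_y=\bigwedge_{\xi<\lambda}\bigl(b_\xi\leftrightarrow[y,b_\xi(y)]_\gamma\bigr)\in x .
\]
By (N2) this meet is computed coordinatewise, so $e_y(y)=1$.
Take $y$ as in Lemma \ref{diagonal}.
By Proposition \ref{generic}, for all $\xi<\lambda$,
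\[
\xi\in E\iff[y,b_\xi(y)]_\gamma\in G_x\iff b_\xi(y)\in G_y .
\]
Hence $E\in V[G_y]$.
\end{proof}

\section{The cardinal behavior in the extensions by nodes}
\label{cardinals}

\begin{prop}
\label{club}
$C$ is a club in $\kappa$ which consists of $V$-inaccessible cardinals.
\end{prop}

\begin{proof}
Nonzero heights are inaccessible in $V$.
By \eqref{lift}, applied to the nodes $\bA_\gamma$, the set $C$ is unbounded in
$\kappa$.

Let $\lambda\in\kappa\setminus C$ be a nonzero limit ordinal.
Put $\gamma=\min(C\setminus\lambda)>\lambda$, and let $x$ be the occurring node of
height $\gamma$.
For $y\in N_\gamma$ let
\[
e_y=\bigwedge\{\neg[z,1]_\gamma\mid\hgt(y)<\hgt(z)<\lambda\}\in x .
\]
As $|N_\lambda|<\gamma$, this meet is computed coordinatewise, so $e_y(y)=1$.
Take $y$ as in Lemma \ref{diagonal}.
Since $y$ occurs and $\hgt(y)<\gamma$, we have $\hgt(y)<\lambda$.
Since $e_y\in G_x$, no node with height in the interval $(\hgt(y),\lambda)$
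occurs.
Hence $\lambda\notin\lim(C)$.
\end{proof}

\begin{prop}
\label{regular}
Let $\lambda\in\kappa\setminus\lim(C)$ be regular in $V$.
Then $\lambda$ is regular in $V[G_x]$ for every occurring node $x$.
\end{prop}

\begin{proof}
Suppose that $V[G_x]$ contains a cofinal subset of $\lambda$ of order type less
than $\lambda$.
By Proposition \ref{subsets}, we may assume that $\hgt(x)\leq\lambda$.
Nodes of height less than $\lambda$ are $\lambda$-c.c.\ by Proposition \ref{size},
so in fact $\hgt(x)=\lambda$.

Fix $\beta$ with $0<\beta<\lambda$ and $C\cap\lambda\subseteq\beta$.
Let $b$ be the meet, in the complete algebra $x$, of the elements
$\neg[z,1]_\lambda$ for $z\in N_\lambda\setminus N_\beta$.
None of these $z$ occurs, so $b\in G_x$ by Proposition \ref{generic}.
For each of them, $b\leq\neg[z,1]_\lambda$ gives $b(z)=0$.
So $x$ has at most $|\bA_\beta|<\lambda$ elements below $b$.
Thus $V[G_x]$ is an extension by a forcing of size less than $\lambda$, which is a
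contradiction.
\end{proof}

\section{The main forcing $\bP_\kappa$}
\label{mainforcing}

It remains to show that every short sequence of ordinals in $V[G]$ lies in some
$V[G_x]$.
We work in $V$, and first turn a dense set into an operator.

\begin{lemma}
\label{operator}
Let $D\subseteq\bP_\kappa$ be dense.
There is a club in $\kappa$ such that for every inaccessible $\gamma$ in it, there
is a map $S:\bA_\gamma\to\bA_\gamma$ with the following properties.
\begin{itemize}
\item[(S1)] For $y\in N_\gamma$, the map $b\mapsto S(b)(y)$ is a
$\hgt(y)$-complete homomorphism from $\bA_\gamma$ to $y$.
\item[(S2)] $S([p]_\gamma)(y)=[p](y)$ whenever $\hgt(p)\leq\hgt(y)<\gamma$.
\item[(S3)] If $b\wedge[r]_\gamma=0$ for all $r\in D\cap\bP_\gamma$, then
$S(b)=0$.
\item[(S4)] $S$ belongs to every inner model of ZFC which contains
$V_{\gamma+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y\in N_\kappa$.
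For each nonzero $a\in y$ there is $(z,c)\leq(y,a)$ in $D$, and Lemma
\ref{descent} provides $h:z\to y$ with $0\neq h(c)\leq a$.
So we can choose a set $F(y)$ of such triples $(z,c,h)$ for which the elements
$h(c)$ are pairwise disjoint and have join $1$ in $y$.
Note that $|F(y)|\leq|y|<\kappa$.
Since $|N_\beta|<\kappa$ for $\beta<\kappa$, there is a club of $\gamma<\kappa$
such that, for all $y\in N_\gamma$, we have $F(y)\in V_\gamma$ and
$\hgt(z)<\gamma$ for all $(z,c,h)\in F(y)$.

For an inaccessible $\gamma$ in this club, define
\[
S(b)(y)=\bigvee_{(z,c,h)\in F(y)}h(c)\wedge h(b(z))
\qquad(b\in\bA_\gamma,\ y\in N_\gamma).
\]
Below each piece $h(c)$ of the partition, the map $b\mapsto S(b)(y)$ agrees with
$b\mapsto h(b(z))$.
The latter is a $\hgt(y)$-complete homomorphism, and it sends $[p]_\gamma$ to
$[p](y)$ when $\hgt(p)\leq\hgt(y)$.
This gives (S1) and (S2).
If $b\wedge[z,c]_\gamma=0$, then $b(z)\wedge c=0$, and so
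$h(c)\wedge h(b(z))=0$.
This gives (S3).
Finally, (S4) holds because the displayed formula computes $S$ from
$F\restriction N_\gamma\in V_{\gamma+1}$.
\end{proof}

\begin{thm}
\label{master}
Let $0<\delta<\kappa$, and let $D_i\subseteq\bP_\kappa$ be dense for $i<\delta$.
Then there are nodes $x$ of arbitrarily large height $\gamma<\kappa$ such that
$\{[r]_\gamma\mid r\in D_i\cap\bP_\gamma\}$ is predense in $x$ for every
$i<\delta$.
\end{thm}

\begin{proof}
By Assumption \ref{assumption}, there are arbitrarily large $\gamma$ with
$\delta<\gamma<\kappa$ which lie in all the clubs given by Lemma \ref{operator}
for the sets $D_i$, and which carry a Mitchell increasing sequence
$\langle U_i\mid i<\delta\rangle$.
Fix such a $\gamma$.
Let $j_i:V\to M_i$ be the ultrapower by $U_i$, and let
$S_i:\bA_\gamma\to\bA_\gamma$ be the operator for $D_i$.
Since $V_{\gamma+1}\subseteq M_i$, the objects $N_\gamma$, $\bP_\gamma$,
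$\bA_\gamma$ and $[p]_\gamma$, for $p\in\bP_\gamma$, are the same in $M_i$ as in
$V$.

We define $x_i$ for $i\leq\delta$, and $K_i:\bA_\gamma\to\bA_\gamma$ for
$i<\delta$, by the recursion
\begin{equation}
\label{recursion}
\begin{aligned}
x_i&=\{b\in\bA_\gamma\mid K_k(b)=b\text{ for all }k<i\},\\
K_i(b)&=j_i(S_i(b))(x_i).
\end{aligned}
\end{equation}
Along the way we check that $K_i$ is well defined, and that
\begin{itemize}
\item[$(*)_i$] $K_i$ is a $\gamma$-complete homomorphism,
$\rge(K_i)\subseteq x_i$, and $K_i([p]_\gamma)=[p]_\gamma$ for all
$p\in\bP_\gamma$.
\end{itemize}
Let $i\leq\delta$, and suppose that $(*)_k$ holds for all $k<i$.
Then $x_i$ satisfies (N1), and by Proposition \ref{fixedpoints} it satisfies (N2)
and (N3).
So $x_i$ is a node of height $\gamma$.
For $i<\delta$, the next two claims complete the induction step.

\begin{claim}
$x_i\in j_i(N_\gamma)$.
Hence $K_i(b)$ is defined and lies in $x_i$ for all $b\in\bA_\gamma$.
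\end{claim}

\begin{claimproof}
By (S4) and the closure of $M_i$ under $\gamma$-sequences,
$\langle S_k\mid k<i\rangle\in M_i$.
By Proposition \ref{ultrapowers},
$\langle j_k\restriction\bA_\gamma\mid k<i\rangle\in M_i$.
The recursion \eqref{recursion} produces $x_i$ from these two sequences in an
absolute way, so $x_i\in M_i$.
Conditions (N1)--(N3) pass from $V$ down to $M_i$, since being the least upper
bound of a given set in a given algebra is absolute.
Thus, in $M_i$, $x_i$ is a node of height $\gamma<j_i(\gamma)$.
The second assertion follows, because $j_i(S_i(b))$ is an element of
$\prod_{y\in j_i(N_\gamma)}y$.
\end{claimproof}

\begin{claim}
$(*)_i$ holds.
\end{claim}

\begin{claimproof}
By elementarity, $j_i(S_i)$ satisfies (S1) and (S2) in $M_i$, with $j_i(\gamma)$
in place of $\gamma$.
We apply these at the node $x_i$, whose height is $\gamma$.
The map $K_i$ is the composition of three homomorphisms,
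\[
\bA_\gamma\xrightarrow{\ j_i\ }j_i(\bA_\gamma)
\xrightarrow{\ d\,\mapsto\,j_i(S_i)(d)(x_i)\ }x_i
\xrightarrow{\ \subseteq\ }\bA_\gamma .
\]
Each of them is $\gamma$-complete: the first because $\crit(j_i)=\gamma$, the
second by (S1) and the closure of $M_i$, and the third by (N2).
If $p\in\bP_\gamma$, then $j_i(p)=p$, so $j_i([p]_\gamma)$ is $[p]_{j_i(\gamma)}$
as computed in $M_i$.
By (S2) and \eqref{bracket} in $M_i$,
\[
K_i([p]_\gamma)=\bigl([p](x_i)\bigr)^{M_i}=[p]_\gamma .
\]
The assertion about the range is in the previous claim.
\end{claimproof}

We show that the node $x=x_\delta$ is as required.
Let $i<\delta$, and suppose that $b\in x$ is disjoint from $[r]_\gamma$ for all
$r\in D_i\cap\bP_\gamma$.
Then $S_i(b)=0$ by (S3), and therefore $b=K_i(b)=0$.
\end{proof}

\begin{coll}
\label{capture}
If $\delta<\kappa$ and $f:\delta\to\mathrm{On}$ is in $V[G]$, then $f\in V[G_x]$
for some occurring node $x$.
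\end{coll}

\begin{proof}
We may assume that $\delta>0$.
Let $\dot f$ be a name for $f$ which is forced to be a function from $\delta$ to
the ordinals, and let $D_i$ be the set of conditions which decide $\dot f(i)$.
By \eqref{lift} and density, some node $x$ as in Theorem \ref{master} occurs.
Let $\gamma$ be its height.
For each $i<\delta$ there is $r\in D_i\cap\bP_\gamma$ with $[r]_\gamma\in G_x$.
By Proposition \ref{generic}, every such $r$ lies in $G$, so the value which it
forces for $\dot f(i)$ is $f(i)$.
This defines $f$ in $V[G_x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The forcing $\bP_\kappa$ is a subset of $V_\kappa$ and has conditions of
unboundedly many heights, so its size is $\kappa$.
By Proposition \ref{club}, $C$ is a club of $V$-regular cardinals.

By Corollary \ref{capture}, a $V$-regular $\lambda\leq\kappa$ which is not regular
in $V[G]$ already fails to be regular in $V[G_x]$ for some occurring $x$.
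For $\lambda=\kappa$ this is impossible because $|x|<\kappa$.
For $\lambda\in\kappa\setminus\lim(C)$ it is impossible by Proposition
\ref{regular}.

In particular, all successor cardinals of $V$ below $\kappa$ remain regular, since
$\lim(C)\cap\kappa\subseteq C$ consists of $V$-inaccessibles.
So all cardinals up to $\kappa$ are preserved.
Those above $\kappa$ are preserved by the $\kappa^+$-c.c.

Finally, let $\lambda<\kappa$ be an infinite cardinal.
By Corollary \ref{capture} and Proposition \ref{subsets}, every subset of
$\lambda$ in $V[G]$ has the form $\{\xi<\lambda\mid b_\xi\in G_x\}$, where $x$
occurs, $\hgt(x)\leq\lambda$ and $\langle b_\xi\mid\xi<\lambda\rangle\in V$.
By Proposition \ref{generic} there are at most $\lambda$ such nodes $x$, and by
Proposition \ref{size} each has at most $(2^\lambda)^V$ such sequences.
Hence $(2^\lambda)^{V[G]}=(2^\lambda)^V<\kappa$, and $\kappa$ is strongly
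inaccessible in $V[G]$.
\end{proof}

\section{The optimal assumption}
\label{optimal}

The proof used only Assumption \ref{assumption}.
The matching lower bound is known, and is not needed above.
By \cite[Theorem 2.1]{Gitik}, where the result is credited essentially to
Mitchell, if $\kappa$ is inaccessible and the cardinals below $\kappa$ which are
regular in the core model $\mathcal K$ contain a club, then
$\{\alpha<\kappa\mid o^{\mathcal K}(\alpha)\geq\delta\}$ is stationary for every
$\delta<\kappa$.
So the consistency strength of the hypothesis of Theorem \ref{mainthm} cannot be
lowered.

\begin{thebibliography}{10}

\bibitem{Radin}
L.~B. Radin, ``Adding closed cofinal sequences to large cardinals,''
\emph{Ann. Math. Logic}, vol.~22, pp.~243--261, 1982.

\bibitem{Mitchell}
W.~J. Mitchell, ``How weak is a closed unbounded ultrafilter?,'' in
\emph{Logic Colloquium '80}, pp.~209--230, North-Holland, 1982.

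\bibitem{Gitik}
M.~Gitik, ``On closed unbounded sets consisting of former regulars,''
\emph{J. Symbolic Logic}, vol.~64, pp.~1--12, 1999.
Numbering as in arXiv:math/9401204.

\bibitem{GJ}
M.~Gitik and S.~Jirattikansakul, ``Another method to add a closed unbounded set of
former regulars,'' arXiv:2206.05693, 2022.

\bibitem{GJ2}
M.~Gitik and S.~Jirattikansakul, ``Extender-based Magidor-Radin forcings without
top extenders,'' arXiv:2306.12831, 2023.

\bibitem{JKP}
H.~Jakob, E.~Kaplan, and A.~Poveda, ``HOD-supercompactness and the optimality of
Woodin's HOD dichotomy,'' arXiv:2611.37205, 2026.

\bibitem{Magidor}
M.~Magidor, ``Changing cofinality of cardinals,'' \emph{Fund. Math.}, vol.~99,
pp.~61--71, 1978.

\bibitem{FH}
G.~Fuchs and J.~D. Hamkins, ``Boolean ultrapowers, the Bukovsk\'y-Dehornoy
phenomenon, and iterated ultrapowers,'' arXiv:1707.06702, 2017.

\bibitem{Tarski}
A.~Tarski, ``A lattice-theoretical fixpoint theorem and its applications,''
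\emph{Pacific J. Math.}, vol.~5, pp.~285--309, 1955.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\end{thebibliography}

\end{document}
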